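\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}{Assumption}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\sC}{\mathscr C}

\begin{document}

\title[First-order MFG with congestion and Neumann conditions]
{Time dependent first-order mean field games with congestion and Neumann
boundary conditions on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean field games; Neumann conditions; congestion; monotone operators}

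\begin{abstract}
We prove existence and uniqueness of weak solutions for first-order,
time-dependent mean field games in which agents enter a bounded Lipschitz
domain at a prescribed rate. The Hamiltonian is monotone, possibly
non-separable, and only measurable in time and space. The coupling need not
grow like a power, and both the inflow and the initial density may vanish. The
result covers the congestion Hamiltonians $|p|^r/(\mu+m)^\tau$ throughout Lions'
range $0\le\tau\le4(r-1)/r$. This includes the singular case $\mu=0$, except
when $r=\tau=2$. The proof rests on a duality inequality that holds up to the
boundary. We derive it from a two-point estimate for the Hamiltonian and a
smoothing kernel that is comparable to its transpose.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games (MFG), which originate in the work of Lasry and Lions
\cite{LL} and of Huang, Malham\'e and Caines \cite{HMC}, describe equilibria of
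large populations of rational agents. A Hamilton--Jacobi equation for the value
function $u$ is coupled with a transport equation for the density $m$. Two
features matter when the population is a crowd. The domain has walls and
entrances, and motion is more expensive where the crowd is dense. The second
effect, called congestion, is modeled by Hamiltonians such as
\begin{equation}\label{model}
H(t,x,p,m)=b(t,x)\frac{|p|^r}{r(\mu+m)^\tau}-f(t,x,m),\qquad
\mu\ge0,\quad 0\le\tau\le\frac{4(r-1)}r .
\end{equation}
The upper bound on $\tau$ is Lions' monotonicity condition; see \cite{AP}.

For separable Hamiltonians $H_0(x,p)-f(x,m)$, the first-order periodic problem
was solved by convex duality in \cite{Ca,CG}. Stationary problems with inflow
and exit conditions are studied in \cite{AAG,AG}. The time-dependent problem
with prescribed inflow was solved by Gomes and Ricciardi
\cite[Theorem 1.1]{GR}. In their theorem, $H$ is separable, the domain is a
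rectangle, and $H_0$ is even in each $p_i$ and H\"older continuous in $x$. The
inflow and the initial density are strictly positive, and the growth exponents
obey restrictions that depend on the dimension.

Congestion destroys the variational structure used in those works. With
diffusion, weak solutions on the torus were obtained by Achdou and Porretta
\cite{AP}. Without diffusion, there are solutions in the weaker sense of Minty
\cite{FGT}, classical periodic solutions in regimes where the density stays
positive \cite{Mu,MM}, and stationary periodic solutions for $\tau\le1$
\cite{FGU}. The closest result for non-separable Hamiltonians is due to Gomes
and \"U\c cer \cite{GU}, who treat the time-dependent periodic problem with
power growth. To show that their solutions satisfy the equations, they require
the leading term of $H$ in $p$ to be independent of $(t,x,m)$. They leave the
time-dependent congestion problem open.

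Here, we treat inflow and congestion together.

\begin{problem}\label{P1}
Let $\Omega\subset\R^N$ be a bounded, connected, open set with Lipschitz
boundary and outward normal $\nu$. Let $T>0$, $Q=(0,T)\times\Omega$ and
$\Sigma=(0,T)\times\partial\Omega$. Given $H$, $\psi$, $m_0$ and $j$, find $u$
and $m\ge0$ such that
\begin{equation}\label{mfg}
\begin{cases}
-u_t+H(t,x,\nabla u,m)=0&\text{in }Q,\\
m_t-\operatorname{div}\big(mH_p(t,x,\nabla u,m)\big)=0&\text{in }Q,\\
m(0)=m_0,\qquad u(T)=\psi&\text{in }\Omega,\\
mH_p(t,x,\nabla u,m)\cdot\nu=j&\text{on }\Sigma .
\end{cases}
\end{equation}
\end{problem}

The set $\{j>0\}$ represents the entrances, and $\{j=0\}$ the walls. Our main
result is the following.

\begin{theorem}\label{main}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. Then Problem \ref{P1} has
a solution $(u,m)$ in the sense of Definition \ref{defsol}, with $u$ bounded
from below. If the weight $\omega$ in Assumption \ref{A1} is bounded, this
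solution satisfies $u(T)=\psi$ a.e.\ in $\Omega$.

If Assumption \ref{A3} also holds, any two solutions $(u_1,m_1)$ and
$(u_2,m_2)$ have the same density and the same flux $-mH_p$. Moreover,
$u_1=u_2$ a.e.\ in $\{m_1>0\}$, and their traces agree a.e.\ in
$\{m_0>0\}\subset\Omega$ and in $\{j>0\}\subset\Sigma$.
\end{theorem}

The assumptions, stated in Section \ref{sec2}, consist of monotonicity, a
two-sided growth bound, and integrability of the data. For separable
Hamiltonians, Theorem \ref{main} removes all the restrictions of \cite{GR} on
the domain, on the symmetry and regularity of $H$, and on the positivity of the
data. The restrictions on the exponents disappear as well if $m_0\in L^q$, where
$q-1$ is the growth rate of $f$. The theorem also allows couplings such as
$\log(1+m)$ and $e^m$. Finally, it covers \eqref{model} in every dimension, with
the single exception $\mu=0$, $r=\tau=2$. The proof applies to the torus too
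(Remark \ref{torus}), so it answers the question on congestion in \cite{GU} for
these Hamiltonians. We do not treat the unbounded lower-order coefficients or
the maximal value function considered in \cite{GU}.

The main difficulty is that $u$ cannot be used as a test function in the
equation for $m$. After smoothing $u$, one has to control the product of the
flux at a point $x$ and the gradient at a nearby point $y$, where the density
may be very different. In Section \ref{sec3}, we bound this product by terms
that the Hamilton--Jacobi equation controls. When $\tau>1$, the bound involves
both $(x,y)$ and $(y,x)$. It is therefore useful only if the smoothing kernel is
comparable to its transpose, which fails for the usual inward-shifted
mollifiers. In Section \ref{sec4}, we construct a suitable kernel and prove the
duality inequality. Section \ref{sec5} solves a regularized problem, and Section
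\ref{sec6} passes to the limit. Section \ref{sec7} proves uniqueness and
completes the proof of Theorem \ref{main}.

Several ingredients come from earlier work. The notion of solution is that of
\cite{Ca,CG,GR,GU}. Crossed energy inequalities are the key to uniqueness in
\cite{CG,AP}, and Young measures also appear in \cite{AP}. The $p$-Laplacian
regularization is taken from \cite{FGU,GU}. Combining Young measures with
monotonicity is a classical technique; see, for example, \cite{Hu}. Our
contribution is Proposition \ref{dual}, together with the two lemmas behind it
and its use for both existence and uniqueness.

\section{Preliminary material and main assumptions}\label{sec2}

This section recalls the tools we need, lists the assumptions, and defines
solutions.

\subsection{Preliminary results}

\begin{theorem}[{\cite[Chapter III, Corollary 1.8]{KS}}]\label{BM}
Let $Y_0$ be a closed convex subset of a reflexive Banach space $Y$, with
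$0\in Y_0$. Let $\mathcal A:Y_0\to Y'$ be continuous and monotone, and suppose
that $\langle\mathcal Ay,y\rangle/\|y\|\to\infty$ as $\|y\|\to\infty$ in $Y_0$.
Then there is $y\in Y_0$ with $\langle\mathcal Ay,\tilde y-y\rangle\ge0$ for all
$\tilde y\in Y_0$.
\end{theorem}

\begin{theorem}[{\cite[Chapter 6]{Pe}}]\label{YM}
Let $\zeta_n$ be bounded in $L^1(Q;\R^d)$. There are a subsequence and a
measurable family $\sigma=(\sigma_{t,x})$ of probability measures on $\R^d$ with
the following properties, for every Carath\'eodory function $\Phi$ on
$Q\times\R^d$. If the negative parts of $\Phi(\cdot,\zeta_n)$ are
equi-integrable, then
$\int_Q\langle\sigma,\Phi\rangle\le\liminf\int_Q\Phi(\cdot,\zeta_n)$. If
$\Phi(\cdot,\zeta_n)$ is equi-integrable, then it converges weakly in $L^1(Q)$
to $\langle\sigma,\Phi\rangle$.
\end{theorem}

For $u\in BV(Q)$, we write $u_t=u_t^{ac}+u_t^s$ for the Lebesgue decomposition,
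and $u(0),u(T)\in L^1(\Omega)$ for the traces. We have
$u\in L^\infty(0,T;L^1(\Omega))$, and $u(t)$ converges in $L^1(\Omega)$ to these
traces as $t\to0$ and $t\to T$. If $u_t^s\ge0$, then for a.e.\ $x$ the function
$t\mapsto u(t,x)-\int_0^tu^{ac}_t(s,x)\,ds$ has a non-decreasing representative.
See \cite[Chapter 3]{AFP}. If also $\nabla u\in L^1(Q)$, then
$u\in L^1(0,T;W^{1,1}(\Omega))$, and the trace on $\Sigma$ is a bounded operator
from this space to $L^1(\Sigma)$.

\subsection{Notation and assumptions}
We write $D=(\partial_t,\nabla)$ and $r'=r/(r-1)$, and we usually omit $(t,x)$
from the arguments of $H$. Constants $C$ depend only on the data, and $C_\delta$
may also depend on $\delta$. Statements about a point $(t,x)$ are meant outside
a fixed null set.

\begin{hyp}\label{A1}
The function $H:Q\times\R^N\times(0,\infty)\to\R$ has the following properties.
\begin{enumerate}
\item It is measurable in $(t,x)$, and $H$ and $H_p$ are continuous in $(p,m)$.
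\item For all $p,p'\in\R^N$ and $m,m'>0$,
\begin{equation}\label{mono}
\big(mH_p(p,m)-m'H_p(p',m')\big)\cdot(p-p')
-(m-m')\big(H(p,m)-H(p',m')\big)\ge0 .
\end{equation}
\item There are $r>1$, $C_0\ge1$, and continuous functions
$g:[0,\infty)\to[1,\infty)$ and $\omega:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{growth}
C_0^{-1}\omega(m)|p|^r-C_0g(m)\le H(p,m)\le
C_0\omega(m)|p|^r+C_0-C_0^{-1}g(m).
\end{equation}
The function $g$ is non-decreasing and unbounded, and $\omega$ is
non-increasing. The function $m^r\omega(m)$ is non-decreasing and tends to $0$
as $m\to0$.
\end{enumerate}
\end{hyp}

Taking $m=m'$ and then $p=p'$ in \eqref{mono} shows that $H$ is convex in $p$
and non-increasing in $m$. We define $H(p,0)$ and $\omega(0)$ as the monotone
limits for $m\downarrow0$, which may be $+\infty$. With the convention
$\infty\cdot0=0$, \eqref{growth} also holds at $m=0$. We set $mH_p(p,m)=0$ when
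$m=0$.

\begin{hyp}\label{A2}
The function $\psi$ is Lipschitz on $\overline\Omega$,
$0\le j\in L^\infty(\Sigma)$, and $0\le m_0\in L^1(\Omega)$. In addition, one of
the following holds:
\begin{enumerate}[label=(\alph*)]
\item $m_0\,g(1+\lambda m_0)\in L^1(\Omega)$ for every $\lambda>0$;
\item $\inf\omega>0$ and $g(m)=(1+m)^{q-1}$, with $q>1$ and $r>N(q-1)$.
\end{enumerate}
\end{hyp}

Condition (a) holds for every bounded $m_0$. For $g(m)=(1+m)^{q-1}$, it says
that $m_0\in L^q(\Omega)$. The last assumption is needed only for uniqueness.

\begin{hyp}\label{A3}
The inequality \eqref{mono} is strict whenever $m\ne m'$.
\end{hyp}

\begin{remark}\label{examples}
Consider \eqref{model}, with $b$ measurable and $C^{-1}\le b\le C$. Let $f$ be
measurable in $(t,x)$, continuous and non-decreasing in $m$, and such that
$C^{-1}g-C\le f\le Cg$. Then \eqref{growth} holds with
$\omega(m)=(\mu+m)^{-\tau}$. We have $4(r-1)/r\le r$, with equality only for
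$r=2$. Hence, $\omega$ has the required properties unless $\mu=0$ and
$r=\tau=2$.

To check \eqref{mono}, first take $f=0$, $\tau>0$ and $p\ne0$. The symmetric
part of the Jacobian of $(p,m)\mapsto(mH_p,-H)$ is non-negative if and only if
$\frac m4H_{pm}\cdot H_{pp}^{-1}H_{pm}\le-H_m$. This condition reads
$\tau m/(\mu+m)\le4(r-1)/r$. Integration along segments and continuity give
\eqref{mono}. For $\tau=0$, \eqref{mono} is just convexity. The coupling adds
$(m-m')(f(m)-f(m'))\ge0$. Thus, Assumption \ref{A1} holds, and so does
Assumption \ref{A3} if $f$ is strictly increasing.

The setting of \cite{GR} corresponds to $H=H_0(x,p)-f(t,x,m)$, $\omega\equiv1$
and $g(m)=(1+m)^{q-1}$. The hypotheses made there imply Assumptions \ref{A1},
\ref{A2}(b) and \ref{A3}.
\end{remark}

\subsection{Definition of solution}
Let $\sK$ be the set of $u\in BV(Q)$ such that $\nabla u\in L^1(Q)$,
$u_t^s\ge0$ and $u(T)\le\psi$. If $m_0$ is unbounded, we also require the
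elements of $\sK$ to be bounded from below. Let $\sM$ be the set of
$(m,w)\in L^1(Q)\times L^1(Q;\R^N)$ such that $m\ge0$ and
\begin{equation}\label{fp}
\int_Q(m\xi_t+w\cdot\nabla\xi)+\int_\Omega m_0\xi(0)+\int_\Sigma j\xi=0
\qquad\text{for all }\xi\in W^{1,\infty}(Q)\text{ with }\xi(T)=0 .
\end{equation}
Test functions that depend only on $t$ show that
$m\in L^\infty(0,T;L^1(\Omega))$. For $u\in\sK$ and $(m,w)\in\sM$, set
\begin{equation}\label{defB}
\cB(u,w)=\int_\Omega m_0\big(u(0)-\psi\big)+\int_\Sigma j(u-\psi)
-\int_Qw\cdot\nabla\psi\ \in(-\infty,+\infty].
\end{equation}
This is the weak form of
$\int_\Omega m_0u(0)+\int_\Sigma ju-\int_\Omega m(T)\psi$.

\begin{definition}\label{defsol}
A pair $(u,m)\in\sK\times L^1(Q)$, with $m\ge0$, is a weak solution of Problem
\ref{P1} if, for $w=-mH_p(\nabla u,m)$:
\begin{enumerate}
\item $(1+m)\big(\omega(m)|\nabla u|^r+g(m)\big)\in L^1(Q)$;
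\item $-u_t^{ac}+H(\nabla u,m)\le0$ a.e.\ in $Q$, with equality a.e.\ in
$\{m>0\}$;
\item $(m,w)\in\sM$;
\item $\cB(u,w)=\int_{\{m>0\}}m\big(H_p(\nabla u,m)\cdot\nabla u
-H(\nabla u,m)\big)$.
\end{enumerate}
\end{definition}

Because $u_t^s\ge0$, Items 1 and 2 give $-u_t+H(\nabla u,m)\le0$ in the sense of
distributions. As in \cite{GU}, the terminal condition is imposed through the
inequality $u(T)\le\psi$ and the energy identity in Item 4. In the setting of
\cite{GR}, the solution in Theorem \ref{main} has $u(T)=\psi$, so it is a
solution in the sense of that paper. Conversely, the solutions of \cite{GR}
satisfy Definition \ref{defsol} when $m_0$ is bounded, a property used there in
the proof of Proposition 6.1.

\section{The monotone formulation}\label{sec3}

In this section, we express the nonlinear part of \eqref{mfg} as a pointwise
constraint and study its properties. We write
$\zeta=(a,p,m,w,\alpha)\in\R\times\R^N\times\R\times\R^N\times\R$, where $a$ and
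$p$ stand for $u_t$ and $\nabla u$. Let $K=C_0+1$. For $\eps\in[0,1]$, let
$\Gamma_\eps(t,x)$ be the set of all $\zeta$ such that, with $M=m+\eps$,
\begin{equation}\label{graph}
m\ge0,\quad a\ge H(p,M)\text{ with equality if }m>0,\quad
w=-mH_p(p,M),\quad\alpha=Kg(M).
\end{equation}
For arbitrary $\zeta$ and $\zeta'$, define
\[
h=a+\alpha,\qquad e=-(ma+w\cdot p),\qquad
[\zeta,\zeta']=-(m-m')(a-a')-(w-w')\cdot(p-p').
\]
Primes and indices on $h$ and $e$ refer to the corresponding point. Note that
\begin{equation}\label{expand}
[\zeta,\zeta']=e+e'+(ma'+w\cdot p')+(m'a+w'\cdot p).
\end{equation}

\subsection{Estimates and monotonicity}

\begin{lemma}\label{est}
Suppose that Assumption \ref{A1} holds. For $\zeta\in\Gamma_\eps(t,x)$ and
$\delta>0$, we have, with constants independent of $\eps$, $t$ and $x$,
\begin{gather}
h\ge C_0^{-1}\omega(M)|p|^r+g(M),\label{hlow}\\
h\le C\big(\omega(M)|p|^r+g(M)\big)\quad\text{and}\quad
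|w|\le Cm\,\omega(M)^{1/r}h^{1/r'}\qquad\text{if }m>0,\label{hup}\\
C^{-1}mh-Cm\le e\le Cmh,\label{energy}\\
m+\alpha+|p|+|w|\le\delta(1+m)h+C_\delta .\label{equi}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $h$ follow from \eqref{growth}. In particular, $h\ge1$. Let $m>0$,
and evaluate $H$, $\omega$ and $g$ at $M$. For $|z|=1$ and $R>0$, convexity
gives
\[
RH_p(p)\cdot z\le H(p+Rz)-H(p)\le C(h+\omega R^r).
\]
The choice $R=(h/\omega)^{1/r}$ completes the proof of \eqref{hup}. It follows
that $|w||p|\le Cmh$, which gives the upper bound in \eqref{energy}. Next,
$e=mL$ with $L=H_p(p)\cdot p-H(p)$. By convexity, for $s\in(0,1)$,
\[
L\ge-H(0)\ge C_0^{-1}g-C_0,\qquad
(1-s)L\ge sH(p)-H(sp)\ge(sC_0^{-1}-C_0s^r)\,\omega|p|^r-Cg .
\]
Fix $s$ so small that $sC_0^{-1}>C_0s^r$. Adding a large multiple of the first
inequality to the second proves the lower bound in \eqref{energy}. For $m=0$,
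\eqref{energy} is trivial.

Distinguishing the cases $M\le1$ and $M\ge1$, and using the monotonicity of
$\omega$ and of $m^r\omega$, we find that $\omega(M)^{-1/r}$ and
$M\omega(M)^{1/r}$ are at most $C(1+m)$. Hence,
\[
|p|+|w|\le C(1+m)(h^{1/r}+h^{1/r'})\le\delta(1+m)h+C_\delta(1+m).
\]
Finally, for every $R>0$, we have $m\le R+mh/g(R)$ and
$\alpha\le Kg(R+1)+Kmh/R$. Since $g$ is unbounded, \eqref{equi} follows after
renaming $\delta$.
\end{proof}

\begin{lemma}\label{max}
Suppose that Assumption \ref{A1} holds, and fix $(t,x)$.
\begin{enumerate}[label=(\roman*)]
\item If $\zeta,\zeta'\in\Gamma_\eps$, then $[\zeta,\zeta']\ge0$.
\item If Assumption \ref{A3} holds, $\zeta,\zeta'\in\Gamma_0$ and
$[\zeta,\zeta']=0$, then $m=m'$, $w=w'$ and $e=e'$.
\item If $\eps_n\to0$, $\zeta_n\in\Gamma_{\eps_n}$ and $\zeta_n\to\zeta$, then
$\zeta\in\Gamma_0$.
\item Suppose that $m\ge0$, that $w=0$ if $m=0$, and that $[\zeta,\zeta']\ge0$
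for all $\zeta'\in\Gamma_0$. Then $(a,p,m,w,Kg(m))\in\Gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), assume that $m\ge m'$. If $m=0$, there is nothing to prove. If
$m>0=m'$, convexity gives
\[
[\zeta,\zeta']=m\big(a'-H(p,M)-H_p(p,M)\cdot(p'-p)\big)
\ge m\big(H(p',\eps)-H(p',M)\big)\ge0 .
\]
Under Assumption \ref{A3}, $H$ is strictly decreasing in $m$, so the last
inequality is strict. Now let $m'>0$. Set
$X=H(p',M')-H(p,M)-H_p(p,M)\cdot(p'-p)$, and define $X'$ by exchanging the two
points. Then $X\ge0$, and \eqref{mono} says that $MX+M'X'\ge0$. Because
$m/M\ge m'/M'$,
\[
[\zeta,\zeta']=mX+m'X'=\frac{m'}{M'}(MX+M'X')+\Big(m-\frac{m'M}{M'}\Big)X\ge0 .
\]
In the situation of (ii), Assumption \ref{A3} forces $m=m'$, and then $X=X'=0$.
Thus, the tangent plane to $H(\cdot,m)$ at $p$ also touches the graph at $p'$.
Hence, $w=w'$, and $e-e'=mX=0$.

If $m>0$, (iii) follows by continuity. Let $m=0$. For each $s>0$, we have
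$a_n\ge H(p_n,s)$ for large $n$. Therefore,
$a\ge\sup_{s>0}H(p,s)=H(p,0)$. Moreover,
$|w_n|\le C(M_n^r\omega(M_n))^{1/r}h_n^{1/r'}\to0$ by \eqref{hup}. This proves
(iii).

For (iv), we use Minty's argument. For all $p'$ and all $m'>0$,
\[
(m'-m)\big(a-H(p',m')\big)+\big(w+m'H_p(p',m')\big)\cdot(p'-p)\ge0 .
\]
Taking $p'=p$ and letting $m'\to m$ gives $a\ge H(p,m)$, with equality if $m>0$.
If $m>0$, take $m'=m$ and $p'=p+sz$, and let $s\downarrow0$. Since $z$ is
arbitrary, $w=-mH_p(p,m)$.
\end{proof}

\subsection{A two-point estimate}
Let $\sC$ be the closed convex hull of
\[
\{(\zeta,mh):\ \zeta\in\Gamma_0(t,x)\text{ for some }(t,x)\}.
\]
We denote the points of $\sC$ by $(\zeta,E)$. On $\sC$, the quantities $m$,
$\alpha$, $h$ and $E$ are non-negative. The next lemma compares two points with
unrelated densities. It is the reason why $H$ needs no continuity in $(t,x)$.

\begin{lemma}\label{two}
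Suppose that Assumption \ref{A1} holds. For $\delta>0$ and
$(\zeta,E),(\zeta',E')\in\sC$,
\begin{equation}\label{twopoint}
|w||p'|+m\alpha'\le\delta(mh'+m'h)+C_\delta(E+E').
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side is convex in each of the two points separately, and the
right-hand side is affine in each. Thus, we may assume that
$\zeta\in\Gamma_0(t,x)$, $\zeta'\in\Gamma_0(t',x')$, $E=mh$ and $E'=m'h'$. We
may also assume that $m>0$. Since $g$ is non-decreasing,
\[
m\alpha'\le K\big(mg(m)+m'g(m')\big)\le K(E+E').
\]
If $m'\le m$, then $\omega(m)|p'|^r\le Ch'$ by \eqref{hlow}. Hence, by
\eqref{hup},
\[
|w||p'|\le C(mh)^{1/r'}(mh')^{1/r}\le\delta mh'+C_\delta E .
\]
If $m'>m$, then $m\,\omega(m)^{1/r}\le m'\omega(m')^{1/r}$, and so
\[
|w||p'|\le C(m'h)^{1/r'}(m'h')^{1/r}\le\delta m'h+C_\delta E'.\qedhere
\]
\end{proof}

\section{Duality}\label{sec4}

The main result of this section is an integration by parts inequality for the
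following class. The class contains weak solutions, and also the limits of
approximate solutions before their nonlinear terms have been identified.

\begin{definition}\label{adm}
A triple $(u,m,w)\in\sK\times\sM$ is admissible if there are
$a,\alpha,E\in L^1(Q)$ such that $a\le u_t^{ac}$ and
$(a,\nabla u,m,w,\alpha,E)\in\sC$ a.e.\ in $Q$.
\end{definition}

\begin{proposition}\label{dual}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and let $(u_1,m_1,w_1)$ and
$(u_2,m_2,w_2)$ be admissible. Then $m_1(u_2)_t^{ac}$ and $w_1\cdot\nabla u_2$
belong to $L^1(Q)$, and
\begin{equation}\label{dualineq}
\cB(u_2,w_1)\le-\int_Q\big(m_1(u_2)^{ac}_t+w_1\cdot\nabla u_2\big).
\end{equation}
\end{proposition}

The two triples may coincide. To prove the proposition, we first construct the
smoothing operator.

\begin{lemma}\label{kernel}
For $\eta\in(0,1)$, there are operators
$P_\eta v(x)=\int_\Omega k_\eta(x,y)v(y)\,dy$ with the following properties,
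where $C$ depends only on $\Omega$.
\begin{enumerate}[label=(\roman*)]
\item For fixed $\eta$, $k_\eta$ and $\nabla_xk_\eta$ are bounded on
$\overline\Omega\times\overline\Omega$. Moreover, $k_\eta\ge0$, $P_\eta1=1$, and
$k_\eta(y,x)\le Ck_\eta(x,y)$.
\item $|\nabla P_\eta v|\le CP_\eta|\nabla v|$ in $\Omega$, for all
$v\in W^{1,1}(\Omega)$.
\item The operators $P_\eta$ are uniformly bounded on $L^1(\Omega)$ and on
$W^{1,1}(\Omega)$. On both spaces, they converge strongly to the identity as
$\eta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_R(x)=\Omega\cap B(x,R)$ and $V(R)=\min\{R,1\}^N$. Because $\Omega$
is Lipschitz and connected, there is an integer $L\ge1$ such that, for all
$x\in\overline\Omega$ and $R>0$,
\begin{equation}\label{poinc}
C^{-1}V(R)\le|\Omega_R(x)|\le CV(R),\qquad
\inf_{c\in\R}\int_{\Omega_{2R}(x)}|v-c|\le CR\int_{\Omega_{2^LR}(x)}|\nabla v|.
\end{equation}
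Indeed, for $R$ below some $R_0>0$, the second inequality is Poincar\'e's
inequality in a ball or, after a bi-Lipschitz flattening of the boundary, in a
half-ball. For $R\ge R_0$, it follows from Poincar\'e's inequality in $\Omega$,
provided that $2^LR_0>\operatorname{diam}\Omega$.

Fix a smooth radial function $\chi$ with
$\mathbf 1_{B(0,1)}\le\chi\le\mathbf 1_{B(0,2)}$. Let $\Lambda_R$ be the
operator with kernel
\[
\kappa_R(x,y)=\chi\Big(\frac{x-y}R\Big)\Big/
\int_\Omega\chi\Big(\frac{x-z}R\Big)dz .
\]
By \eqref{poinc},
\[
\frac{\mathbf 1_{\{|x-y|<R\}}}{CV(R)}\le\kappa_R(x,y)
\le\frac{C\mathbf 1_{\{|x-y|<2R\}}}{V(R)},\qquad
|\nabla_x\kappa_R(x,y)|\le\frac{C\mathbf 1_{\{|x-y|<2R\}}}{RV(R)} .
\]
We have $V(2R)\le2^NV(R)$, and $\nabla\Lambda_Rv=\nabla\Lambda_R(v-c)$ for every
constant $c$. Therefore,
\begin{equation}\label{scales}
\kappa_R(y,x)\le C\kappa_{2R}(x,y),\qquad
|\nabla\Lambda_Rv|\le C\Lambda_{2^LR}|\nabla v| .
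\end{equation}
Both inequalities change the scale. To remove this defect, we average over
scales:
\[
k_\eta=\sum_{i\ge0}2^{-i-1}\kappa_{2^i\eta}.
\]
Then (i) and (ii) follow from \eqref{scales} by shifting the index $i$. They
imply the uniform bounds in (iii), since $\int_\Omega k_\eta(x,y)\,dx\le C$.

By density, it suffices to prove the convergence for
$v\in C^1(\overline\Omega)$. In that case, $\Lambda_Rv$ and $\nabla\Lambda_Rv$
are uniformly bounded. Near a given point of $\Omega$, $\Lambda_R$ is an
ordinary mollifier for small $R$, so they converge pointwise to $v$ and
$\nabla v$ as $R\to0$. Dominated convergence, in $i$ and in $x$, gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{dual}]
Let $\alpha_i$ and $E_i$ be as in Definition \ref{adm}, and set
$h_i=(u_i)_t^{ac}+\alpha_i\ge0$. Increasing $h$ and $h'$ preserves
\eqref{twopoint}, so we may use that inequality with $h_1$ and $h_2$. We write
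$P=P_\eta$ and $k=k_\eta$, and let $P$ act in the space variable. The pair
$(i,l)$ stands for either $(1,2)$ or $(2,1)$.

\emph{Step 1. Integration by parts for fixed $\eta$.} Fix $y\in\Omega$, and use
$\varphi(t)k(x,y)$ as a test function in \eqref{fp}. We find that
$\rho(t,y)=\int_\Omega k(x,y)m_i(t,x)\,dx\ge0$ is absolutely continuous in $t$,
with
\[
\rho(0,y)=\int_\Omega k(\cdot,y)\,m_0,\qquad
\rho_t(t,y)=\int_\Omega w_i(t)\cdot\nabla_xk(\cdot,y)
+\int_{\partial\Omega}j(t)\,k(\cdot,y).
\]
Since $(u_l)_t^s\ge0$ and $u_l(T)\le\psi$, integration by parts in $t$ gives,
for a.e.\ $y$,
\[
\rho(T,y)\psi(y)-\rho(0,y)u_l(0,y)
\ge\int_0^T\big(\rho\,(h_l-\alpha_l)+\rho_t\,u_l\big)(t,y)\,dt .
\]
We integrate in $y$. Fubini's theorem applies because $k$ and $\nabla_xk$ are
bounded and $m_i,u_l\in L^\infty(0,T;L^1(\Omega))$. The result is
\begin{equation}\label{smooth}
\cB^{il}_\eta\le-\int_Q\big(m_iPh_l-m_iP\alpha_l+w_i\cdot\nabla Pu_l\big),
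\end{equation}
where all the integrals are finite and
\[
\cB^{il}_\eta=\int_\Omega m_0P\big(u_l(0)-\psi\big)+\int_\Sigma jP(u_l-\psi)
-\int_Qw_i\cdot\nabla P\psi .
\]
By Lemma \ref{kernel}, $P(u_l-\psi)\to u_l-\psi$ in $L^1(0,T;W^{1,1}(\Omega))$,
and hence in $L^1(\Sigma)$. Also, $\nabla P\psi$ is bounded and converges in
measure to $\nabla\psi$. If $m_0$ is bounded, the first integral converges.
Otherwise, $P(u_l(0)-\psi)$ is uniformly bounded from below, and Fatou's lemma
applies. In both cases,
\begin{equation}\label{Blsc}
\liminf_{\eta\to0}\cB^{il}_\eta\ge\cB(u_l,w_i)>-\infty .
\end{equation}

\emph{Step 2. A uniform bound.} Set
\[
A_\eta=\int_Q(m_1Ph_2+m_2Ph_1)<\infty,\qquad
R_\eta^{il}=m_iP\alpha_l+|w_i||\nabla Pu_l| .
\]
Apply \eqref{twopoint} to the $i$-th triple at $(t,x)$ and the $l$-th triple at
$(t,y)$. Multiply by $k(x,y)$, integrate in $y$, and use Lemma \ref{kernel}(ii).
This gives
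\[
R_\eta^{il}\le C\delta\,(m_iPh_l+h_iPm_l)+C_\delta(E_i+PE_l).
\]
Because $k$ is comparable to its transpose,
$\int_Qh_iPm_l\le C\int_Qm_lPh_i$. Consequently, for every measurable
$G\subset Q$,
\begin{equation}\label{Rbound}
\int_GR^{il}_\eta\le C\delta A_\eta+C_\delta\int_G(E_i+PE_l).
\end{equation}
Add the two inequalities \eqref{smooth}, and use \eqref{Blsc} and \eqref{Rbound}
with $G=Q$. For small $\eta$, we obtain $A_\eta\le C\delta A_\eta+C_\delta'$,
where $C'_\delta$ depends on the triples but not on $\eta$. Choosing $\delta$
small shows that $A_\eta$ stays bounded as $\eta\to0$.

\emph{Step 3. Passage to the limit.} Let $\eta\to0$ along a sequence. We know
that $A_\eta$ is bounded, that $PE_l\to E_l$ in $L^1(Q)$, and that $\delta$ in
\eqref{Rbound} is arbitrary. Hence, $R_\eta^{il}$ is equi-integrable. By
Vitali's theorem,
\[
m_iP\alpha_l\to m_i\alpha_l,\qquad
w_i\cdot\nabla Pu_l\to w_i\cdot\nabla u_l\qquad\text{in }L^1(Q).
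\]
By Fatou's lemma, $\int_Qm_ih_l\le\liminf\int_Qm_iPh_l<\infty$. These facts,
with \eqref{smooth} and \eqref{Blsc}, prove the proposition.
\end{proof}

\section{A regularization of the problem}\label{sec5}

Throughout this section, Assumptions \ref{A1} and \ref{A2} hold. Let
$\psi_0=\psi$ if $\omega$ is bounded, and $\psi_0=\min\psi$ otherwise. By
\eqref{growth}, there is $K_0>0$ such that
$\ell(t,x)=\psi_0(x)-K_0(T-t)$ satisfies
\begin{equation}\label{barrier}
-\ell_t+H(\nabla\ell,m)\le0\quad\text{for all }m>0,\qquad\ell(T)\le\psi .
\end{equation}
Fix $\gamma>\max\{2r,N+1\}$, and let $X=\{v\in W^{1,\gamma}(Q):v(T)=0\}$, with
norm $\|Dv\|_{L^\gamma}$. The elements of $X$ are continuous on $\overline Q$.
Let $J(z)=|z|^{\gamma-2}z$. By Young's inequality,
\begin{equation}\label{J}
J(z)\cdot(z+z')\ge\tfrac12|z|^\gamma-C|z'|^\gamma .
\end{equation}
For $\eps\in(0,1)$, set $m_0^\eps=\min\{m_0,\eps^{-1/2}\}$.

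\begin{problem}\label{P2}
Find $u\in\psi+X$ and a measurable $m:Q\to[0,1/\eps]$ such that, with
$w=-mH_p(\nabla u,m+\eps)$,
\begin{gather}
\int_Q(\tilde m-m)\big(u_t-H(\nabla u,m+\eps)\big)\ge0
\qquad\text{for all measurable }\tilde m:Q\to[0,1/\eps],\label{vi}\\
\int_Q(m\xi_t+w\cdot\nabla\xi)+\int_\Omega m_0^\eps\xi(0)+\int_\Sigma j\xi
=\eps\int_QJ(Du-D\ell)\cdot D\xi\qquad\text{for all }\xi\in X.\label{fpe}
\end{gather}
\end{problem}

\begin{proposition}\label{regex}
Problem \ref{P2} has a solution.
\end{proposition}

\begin{proof}
Let $Y=L^2(Q)\times X$ and $Y_0=\{(m,v)\in Y:0\le m\le1/\eps\}$. With
$u=\psi+v$, define
\begin{align*}
\langle\mathcal A(m,v),(\tilde m,\xi)\rangle
={}&\int_Q\tilde m\big(u_t-H(\nabla u,m+\eps)\big)
-\int_Q(m\xi_t+w\cdot\nabla\xi)\\
&+\eps\int_QJ(Du-D\ell)\cdot D\xi-\int_\Omega m_0^\eps\xi(0)-\int_\Sigma j\xi .
\end{align*}
For $m\in[0,1/\eps]$, \eqref{growth} and \eqref{hup} give
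$|H(p,m+\eps)|\le C_\eps(1+|p|^r)$ and
$|mH_p(p,m+\eps)|\le C_\eps(1+|p|^{r-1})$. Since $\gamma>2r$, the map
$\mathcal A:Y_0\to Y'$ is well defined and continuous.

In $\langle\mathcal A(m,v)-\mathcal A(m',v'),(m-m',v-v')\rangle$, the terms
$(m-m')(v_t-v'_t)$ cancel. What remains is the contribution of $J$, which is
non-negative, and $\int_Q[\zeta,\zeta']$. Here, $\zeta,\zeta'\in\Gamma_\eps$ are
the points with $a=H(\nabla u,m+\eps)$ and $a'=H(\nabla u',m'+\eps)$. By Lemma
\ref{max}(i), $\mathcal A$ is monotone. Finally, convexity gives
\[
m\big(H_p(\nabla u,m+\eps)\cdot\nabla v-H(\nabla u,m+\eps)\big)
\ge-mH(\nabla\psi,m+\eps)\ge-C_\eps .
\]
Hence, by \eqref{J},
\[
\langle\mathcal A(m,v),(m,v)\rangle\ge\frac\eps2\|Du-D\ell\|_{L^\gamma}^\gamma
-C_\eps\big(1+\|Dv\|_{L^\gamma}\big).
\]
Since $m$ is bounded, Theorem \ref{BM} applies and gives \eqref{vi} and
\eqref{fpe}.
\end{proof}

Let $(u,m)$ solve Problem \ref{P2}, and set
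\[
\beta=\big(H(\nabla u,m+\eps)-u_t\big)^+,\qquad a=u_t+\beta,\qquad
\alpha=Kg(m+\eps).
\]
By \eqref{vi}, $\beta=0$ where $m<1/\eps$, and $u_t\le H(\nabla u,m+\eps)$ where
$m>0$. Therefore,
\begin{equation}\label{ut}
\zeta=(a,\nabla u,m,w,\alpha)\in\Gamma_\eps\quad\text{and}\quad
u_t=h-\alpha-\beta\qquad\text{a.e.\ in }Q.
\end{equation}
We will estimate the two finite quantities
\[
I=\int_Q(1+m)h,\qquad\Pi=\int_Qm\beta=\frac1\eps\int_Q\beta .
\]

\begin{lemma}\label{bounds}
We have
\begin{equation}\label{pointwise}
\ell(t,x)\le u(t,x)\le\psi(x)+\int_t^T(\alpha+\beta)(s,x)\,ds .
\end{equation}
Moreover, for each $\delta>0$ there is $G_\delta\in L^1(\Omega)$, independent of
$\eps$, such that
\begin{equation}\label{initial}
\int_Am_0^\eps\,u(0)^+\le\delta I+C\eps^{1/2}\Pi+\int_AG_\delta
\qquad\text{for all measurable }A\subset\Omega .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound in \eqref{pointwise} follows from \eqref{ut}. For the lower
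bound, take $\xi=\min\{u-\ell,0\}\in X$ in \eqref{fpe}. In $\{u<\ell\}$, we use
$mu_t\le mH(\nabla u,m+\eps)$, convexity and \eqref{barrier} to get
\[
m\xi_t+w\cdot\nabla\xi\le m\big(H(\nabla\ell,m+\eps)-\ell_t\big)\le0 .
\]
Since $m_0^\eps,j\ge0$ and $\xi\le0$, it follows that
$\eps\int_Q|D\xi|^\gamma\le0$. Thus, $\xi=0$.

Suppose that Assumption \ref{A2}(a) holds. Distinguishing the cases
$m\ge Km_0/\delta$ and $m<Km_0/\delta$, we find
\[
m_0\alpha\le\delta mh+Km_0\,g(1+Km_0/\delta).
\]
Also, $\int_Qm_0^\eps\beta\le\eps^{1/2}\Pi$. Hence, \eqref{initial} follows from
\eqref{pointwise}.

Under Assumption \ref{A2}(b), we average over paths, as in
\cite[Lemma 3.3]{Ca}. A Lipschitz domain is a finite union of open sets $U_i$
for which there are bounded open cones $V_i$, with vertex at $0$, such that
$U_i+V_i\subset\Omega$. Fix $\vartheta$ with $1/r<\vartheta<1/(N(q-1))$. For
$z\in V_i$ and $x\in U_i$, let $y(t)=x+(t/T)^\vartheta z$. The map
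$(t,x)\mapsto(t,y(t))$ is a measure-preserving diffeomorphism for $t>0$, so the
chain rule holds along $y$ for a.e.\ $x$. By \eqref{ut}, \eqref{hlow} and
$\inf\omega>0$,
\[
\frac d{dt}u(t,y(t))\ge-(\alpha+\beta)(t,y(t))-C|\dot y(t)|^{r'} .
\]
The last term is integrable because $\vartheta>1/r$. Thus,
\[
u(0,x)\le C+\frac1{|V_i|}\int_{V_i}\int_0^T
(\alpha+\beta)\big(t,x+(t/T)^\vartheta z\big)\,dt\,dz .
\]
By H\"older's inequality and $\vartheta N(q-1)<1$, the contribution of $\alpha$
is at most
\[
C\int_0^Tt^{-\vartheta N/q'}\|\alpha(t)\|_{L^{q'}(\Omega)}\,dt
\le C\|\alpha\|_{L^{q'}(Q)}\le CI^{1/q'} .
\]
Multiply by $m_0^\eps$, integrate over $A\cap U_i$, and sum over $i$. The
contribution of $\beta$ is at most $C\eps^{-1/2}\int_Q\beta$. Therefore,
\[
\int_Am_0^\eps u(0)^+\le C(1+I^{1/q'})\int_Am_0+C\eps^{1/2}\Pi .
\]
Young's inequality and $\int_Am_0\le C$ give \eqref{initial}, with
$G_\delta=C_\delta m_0$.
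\end{proof}

We write $\cB^\eps$ for the expression \eqref{defB} with $m_0^\eps$ in place of
$m_0$.

\begin{proposition}\label{apriori}
For all sufficiently small $\eps$,
\begin{equation}\label{apr}
I+\Pi+\eps\|Du-D\ell\|_{L^\gamma}^\gamma+\|u\|_{W^{1,1}(Q)}\le C,\qquad
\int_Qe\le\cB^\eps(u,w)+C\eps .
\end{equation}
Moreover, $m$, $\alpha$, $\nabla u$ and $w$ are equi-integrable with respect to
$\eps$.
\end{proposition}

\begin{proof}
Take $\xi=u-\psi$ in \eqref{fpe}. Since $mu_t+w\cdot\nabla u=-e-m\beta$,
\eqref{J} gives
\begin{equation}\label{en}
\int_Qe+\Pi+\frac\eps2\|Du-D\ell\|^\gamma_{L^\gamma}\le\cB^\eps(u,w)+C\eps .
\end{equation}
This proves the second inequality in \eqref{apr}. By \eqref{ut} and
\eqref{pointwise},
\[
\int_Qh=\int_\Omega\big(\psi-u(0)\big)+\int_Q(\alpha+\beta)
\le C+\int_Q(\alpha+\beta),\qquad
\|u\|_{L^1(Q)}\le C+T\int_Q(\alpha+\beta).
\]
The trace inequality then yields
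\[
\cB^\eps(u,w)\le\int_\Omega m_0^\eps u(0)^++C
+C\int_Q\big(\alpha+\beta+|\nabla u|+|w|\big).
\]
Combine these inequalities with \eqref{en}, \eqref{energy}, \eqref{equi} and
\eqref{initial}. We obtain
\[
I+\Pi+\eps\|Du-D\ell\|^\gamma_{L^\gamma}\le C\delta I+C\eps^{1/2}\Pi+C_\delta .
\]
For $\delta$ and $\eps$ small, the first two terms on the right-hand side are
absorbed. Once $I$ is bounded, \eqref{equi} gives the equi-integrability. The
$W^{1,1}$ bound follows from $|u_t|\le h+\alpha+\beta$.
\end{proof}

\section{Existence of solutions}\label{sec6}

We now let $\eps\to0$. Proposition \ref{dual} takes the place of the missing
compactness of the derivatives of $u$.

\begin{theorem}\label{existence}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. Then Problem \ref{P1} has a
weak solution $(u,m)$ with $u\ge\ell$.
\end{theorem}

\begin{proof}
Let $\eps_n\to0$. Let $u_n$, $\beta_n$ and
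$\zeta_n=(a_n,\nabla u_n,m_n,w_n,\alpha_n)$ correspond to solutions of Problem
\ref{P2} with $\eps=\eps_n$.

\emph{Step 1. Compactness.} By Proposition \ref{apriori}, $\beta_n\to0$ in
$L^1(Q)$ and $\zeta_n$ is bounded in $L^1(Q)$. Along a subsequence, $u_n\to u$
in $L^1(Q)$, with $u\in BV(Q)$ and $u\ge\ell$. We may also assume that
$\nabla u_n$, $m_n$, $w_n$ and $\alpha_n$ converge weakly in $L^1(Q)$ to
$\nabla u$, $m$, $w$ and $\bar\alpha$, and that $\zeta_n$ generates a Young
measure $\sigma$. By Theorem \ref{YM}, $\langle\sigma,|a|\rangle$ and
$E:=\langle\sigma,mh\rangle$ belong to $L^1(Q)$. The barycenter of $\sigma$ is
\[
\bar\zeta=(\bar a,\nabla u,m,w,\bar\alpha),\qquad
\bar a=\langle\sigma,a\rangle\in L^1(Q).
\]
Here, the letters inside $\langle\sigma,\cdot\rangle$ denote functions of the
integration variable $\zeta$.

We claim that $\sigma_{t,x}$ is concentrated on $\Gamma_0(t,x)$. The function
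\[
\Phi_k(t,x,\zeta)=\min\Big\{1,\inf_{n\ge k}|\zeta-\zeta_n(t,x)|\Big\}
\]
is Carath\'eodory, and $\Phi_k(\cdot,\zeta_n)=0$ for $n\ge k$. Thus,
$\langle\sigma,\Phi_k\rangle=0$ a.e., for every $k$. It follows that
$\sigma_{t,x}$ is concentrated on the set of limit points of $\zeta_n(t,x)$.
Lemma \ref{max}(iii) proves the claim. In particular, $(\bar\zeta,E)\in\sC$ a.e.

\emph{Step 2. The limit is admissible.} By \eqref{apr},
$\eps_nJ(Du_n-D\ell)\to0$ in $L^1(Q)$. Passing to the limit in \eqref{fpe}, we
get $(m,w)\in\sM$. Next, $(u_n)_t=a_n-\beta_n$, and $a_n^-\le\alpha_n$ is
equi-integrable. We apply Theorem \ref{YM} to $\Phi=\varphi(t,x)a$, with
$0\le\varphi\in C_c^\infty(Q)$, and find that $u_t\ge\bar a$ in the sense of
distributions. Hence, $u_t^s\ge0$ and $u_t^{ac}\ge\bar a$. From
\eqref{pointwise}, we get $u(t)\le\psi+\int_t^T\bar\alpha\,ds$, and so
$u(T)\le\psi$. Therefore, $(u,m,w)$ is admissible.

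\emph{Step 3. The boundary terms.} We show that
\begin{equation}\label{Busc}
\limsup_{n\to\infty}\cB^{\eps_n}(u_n,w_n)\le\cB(u,w).
\end{equation}
Since $u_n\rightharpoonup u$ in $L^1(0,T;W^{1,1}(\Omega))$, we have
$\int_\Sigma ju_n\to\int_\Sigma ju$. The terms that contain $\psi$ converge as
well. It remains to consider $\int_\Omega m_0^{\eps_n}u_n(0)$. By \eqref{ut},
for $s\in(0,T)$,
\[
u_n(0)\le\frac1s\int_0^su_n\,dt+\int_0^s(\alpha_n+\beta_n)\,dt .
\]
Fix $R>0$, and multiply by $\varphi_R=\min\{m_0,R\}$. Integrating, and letting
$n\to\infty$ and then $s\to0$, we obtain
$\limsup\int_\Omega\varphi_Ru_n(0)\le\int_\Omega\varphi_Ru(0)$. For large $n$,
\[
0\le m_0^{\eps_n}-\varphi_R\le m_0^{\eps_n}\mathbf 1_{\{m_0>R\}} .
\]
Thus, by \eqref{initial} and \eqref{apr},
\[
\limsup_{n\to\infty}\int_\Omega m_0^{\eps_n}u_n(0)
\le\int_\Omega\varphi_Ru(0)+C\delta+\int_{\{m_0>R\}}G_\delta .
\]
Let $R\to\infty$, recalling that $u(0)$ is bounded from below, and then let
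$\delta\to0$. This proves \eqref{Busc}.

\emph{Step 4. Identification of the limit.} On $\Gamma_0$, we have
$|e|\le Cmh$, so $\langle\sigma,e\rangle\in L^1(Q)$. By \eqref{expand} and Lemma
\ref{max}(i),
\[
2\langle\sigma,e\rangle-2e(\bar\zeta)
=\iint[\zeta,\zeta']\,d\sigma(\zeta)\,d\sigma(\zeta')\ge0 .
\]
Consequently,
\begin{equation}\label{chain}
-(mu_t^{ac}+w\cdot\nabla u)\le e(\bar\zeta)\le\langle\sigma,e\rangle
\qquad\text{a.e.\ in }Q.
\end{equation}
On the other hand, $e(\zeta_n)\ge-Cm_n$ by \eqref{energy}. We use, in this
order, Theorem \ref{YM}, \eqref{apr} with \eqref{Busc}, and Proposition
\ref{dual} with both triples equal to $(u,m,w)$. This gives
\begin{equation}\label{chain2}
\int_Q\langle\sigma,e\rangle\le\liminf_{n\to\infty}\int_Qe(\zeta_n)
\le\cB(u,w)\le-\int_Q(mu_t^{ac}+w\cdot\nabla u).
\end{equation}
Hence, all the inequalities in \eqref{chain} and \eqref{chain2} are equalities.
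In particular, $u_t^{ac}=\bar a$ a.e.\ in $\{m>0\}$, and
$e(\bar\zeta)=\langle\sigma,e\rangle$ a.e.

Fix a point $(t,x)$ where the last identity holds. By \eqref{expand},
$[\zeta,\zeta']-e(\zeta)$ is affine in $\zeta$. Therefore,
\[
[\bar\zeta,\zeta']=\int[\zeta,\zeta']\,d\sigma(\zeta)\ge0
\qquad\text{for all }\zeta'\in\Gamma_0(t,x).
\]
If $m(t,x)=0$, then $\sigma_{t,x}$ is concentrated on points with zero density
and zero flux, so $w(t,x)=0$. Thus, Lemma \ref{max}(iv) applies to $\bar\zeta$.
Since $u_t^{ac}\ge\bar a$, with equality where $m>0$, we conclude that
\[
\hat\zeta=(u_t^{ac},\nabla u,m,w,Kg(m))\in\Gamma_0\qquad\text{a.e.\ in }Q.
\]
This proves Items 2 and 3 of Definition \ref{defsol}. Item 4 is the equality in
\eqref{chain2}. Finally, $e(\hat\zeta)\in L^1(Q)$, so $m\hat h\in L^1(Q)$ by
\eqref{energy}. Since $g(m)\le g(1)+m\hat h$, we also have
$\hat h=u_t^{ac}+Kg(m)\in L^1(Q)$. Item 1 now follows from \eqref{hlow}.
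\end{proof}

\section{Uniqueness and main theorem}\label{sec7}

We conclude with two further applications of Proposition \ref{dual}. The first
identifies the density and the flux, and the second the value function.

\begin{theorem}\label{uniqueness}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. Let $(u_1,m_1)$
and $(u_2,m_2)$ be weak solutions, with fluxes $w_1$ and $w_2$. Then $m_1=m_2$
and $w_1=w_2$ a.e. Moreover, $u_1=u_2$ a.e.\ in $\{m_1>0\}$, $u_1(0)=u_2(0)$
a.e.\ in $\{m_0>0\}$, and $u_1=u_2$ a.e.\ in $\{j>0\}\subset\Sigma$.
\end{theorem}

\begin{proof}
Let $a_i=(u_i)_t^{ac}$ and $\zeta_i=(a_i,\nabla u_i,m_i,w_i,Kg(m_i))$. Then
$\zeta_i\in\Gamma_0$ a.e. By \eqref{hup} and Item 1 of Definition \ref{defsol},
$E_i=m_ih_i\in L^1(Q)$. Hence, both triples $(u_i,m_i,w_i)$ are admissible, and
Item 4 says that $\cB(u_i,w_i)=\int_Qe_i$.

\emph{Step 1. The density and the flux.} From \eqref{defB}, we have
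\[
\cB(u_1,w_1)+\cB(u_2,w_2)=\cB(u_2,w_1)+\cB(u_1,w_2).
\]
Applying Proposition \ref{dual} to both terms on the right-hand side and using
\eqref{expand}, we get $\int_Q[\zeta_1,\zeta_2]\le0$. By Lemma \ref{max}(i) and
(ii), $m_1=m_2$, $w_1=w_2$ and $e_1=e_2$ a.e. We denote these functions by $m$,
$w$ and $e$.

\emph{Step 2. The value function.} Define
\[
S(s)=\frac{(s^+)^2}{1+(s^+)^2},\qquad\theta(t)=\frac{T+t}{2T},\qquad
z=u_1+\theta\,S(u_2-u_1).
\]
The function $S$ is $C^1$ and $0\le S'\le1$. Hence,
$\lambda=\theta S'(u_2-u_1)$ takes values in $[0,1]$, and
$u_1\le z\le\max\{u_1,u_2\}$. Moreover, $z\in BV(Q)$, and its traces are given
by the same formula in terms of those of $u_1$ and $u_2$. We have
\[
\nabla z=(1-\lambda)\nabla u_1+\lambda\nabla u_2,\qquad
z_t\ge(1-\lambda)a_1+\lambda a_2+\frac{S(u_2-u_1)}{2T}
\]
in the sense of distributions. To see this, mollify the inequalities
$(u_i)_t\ge a_i$ in the interior of $Q$, apply the classical chain rule, and
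pass to the limit by dominated convergence. It follows that $z\in\sK$.

Since $\sC$ is convex, $(1-\lambda)(\zeta_1,E_1)+\lambda(\zeta_2,E_2)\in\sC$
a.e. Therefore, $(z,m,w)$ is admissible. By Proposition \ref{dual} and
$e_1=e_2=e$,
\[
\cB(z,w)\le\int_Qe-\frac1{2T}\int_Qm\,S(u_2-u_1).
\]
Subtracting $\cB(u_1,w)=\int_Qe$, we obtain
\[
\frac12\int_\Omega m_0\,S\big(u_2(0)-u_1(0)\big)
+\int_\Sigma j\,\theta\,S(u_2-u_1)+\frac1{2T}\int_Qm\,S(u_2-u_1)\le0 .
\]
All three integrands are non-negative, so they vanish a.e. Thus, $u_2\le u_1$ on
the three sets in the statement. Exchanging $u_1$ and $u_2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{existence} provides a solution with $u\ge\ell$. If $\omega$ is
bounded, then $\ell(T)=\psi$, so $\psi\le u(T)\le\psi$. The uniqueness statement
is Theorem \ref{uniqueness}.
\end{proof}

\begin{remark}\label{torus}
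Theorem \ref{main} also holds when $\Omega$ is the flat torus and the integrals
over $\Sigma$ are omitted. In that case, convolution with an even, non-negative
mollifier has all the properties in Lemma \ref{kernel}, and the paths in Lemma
\ref{bounds} are unconstrained. The rest of the proof is unchanged.
\end{remark}

\end{document}
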